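\documentclass[preprint,tightenlines,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\rPl}{\rho_{\mathrm{Pl}}}
\newcommand{\rsup}{\rho_{\mathrm{sup}}^{(n)}}
\newcommand{\Fn}{\mathfrak{F}_n}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Le}{\Lambda_{\mathrm e}}
\newcommand{\Lo}{\Lambda_{\mathrm o}}

\begin{document}

\title{The quantum bounce for all states and all orders of holonomy corrections in loop quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The difference equation of loop quantum cosmology with the higher order holonomy corrections of Chiou and Li is analyzed without approximation for the flat isotropic model with a massless scalar. At every order $n$, including $n=\infty$, the evolution operator is shown to have simple, purely absolutely continuous spectrum. Every physical state converges in norm to a contracting Wheeler-DeWitt solution in the past and to an expanding one in the future, so no state is trapped or spurious. The matter density is bounded uniformly in $n$, and its essential spectrum ends exactly at the critical density. At high orders it also has eigenvalues above that value, but the critical density becomes an exact bound if the volume is shifted by one lattice step. The effective bouncing trajectories are derived at every order in the limit of large scalar momentum. In addition, the all-order Hamiltonian is written as a convergent sum over $SU(2)$ representations, with explicit weights and no regulator.
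\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The flat Friedmann-Robertson-Walker model with a free massless scalar is the best understood system in loop quantum cosmology (LQC). Its big bang is replaced by a quantum bounce \cite{APS}, and its matter density is bounded \cite{ACS,KLP}. The spectrum of its evolution operator is known \cite{KL,Kam}. Kami\'nski and Paw{\l}owski \cite{KP} described its bounce as a scattering process that turns contracting Wheeler-DeWitt (WDW) states into expanding ones.

These results, however, concern second order difference equations, and other regularizations of the Hamiltonian give equations of higher order. Such equations have extra solutions, often called spurious, whose place in the physical Hilbert space has remained unclear \cite{Van,BBG}. Amadei, Perez and Ribisi \cite{APR} found that most of them are not normalizable in pure unimodular gravity, but also that the choice of regularization can change the dynamics drastically. The fourth order equation of Thiemann's regularization, for example, has a de Sitter branch on one side of the bounce \cite{ADLP}.

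To test the robustness of the bounce, Chiou and Li introduced a hierarchy of holonomy corrections of order $n=0,1,\dots,\infty$ \cite{CLeff} and quantized it \cite{CL}. They concluded that the density is bounded at every order by the critical density $\rsup$ of the effective theory. They obtained a bounce between two WDW solutions for $n=\infty$ and well localized states, and left the orders $0<n<\infty$ and the fate of the spurious solutions open.

In this paper we prove the bounce for \emph{every order and every physical state}, as a statement about convergence in the physical norm. To our knowledge this is the first proof of asymptotic completeness, including the absence of bound states, for scalar-field evolution operators of arbitrarily high order in LQC. We also compare the density operator with its effective counterpart, with an explicit error that is independent of $n$ and inversely proportional to the volume. This comparison shows that the bound stated in \cite{CL} needs a correction at high orders, and it supplies one.

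A second proposal of \cite{CL} was that the all-order Hamiltonian is a superposition of the Hamiltonians of all spins $j$. The weights computed there diverged. We construct a superposition that converges.

Section \ref{sec:motivations} states the problem. Section \ref{sec:spin} treats the sum over spins. Section \ref{sec:quantum}, which is independent of it, contains the main results, labeled (A)--(D). Section \ref{sec:summary} discusses their scope.

\section{Motivations}\label{sec:motivations}

We use the variables of \cite{CL}: the connection $c$, the triad $p$, the area gap $\lambda^2$, $\bar\mu=\lambda/\sqrt{|p|}$ and $\theta=\bar\mu c$. With the lapse $|p|^{3/2}$, the constraint of order $n$ is
\be\label{constraint}
C^{\prime(n)}=-\frac{3p^2}{8\pi G\gamma^2\bar\mu^2}\,f_n(\theta)^2+\frac{p_\phi^2}{2},
\qquad
f_n(\theta)=\sum_{l=0}^n\frac{\alpha_l}{2l+1}\sin^{2l+1}\theta ,
\ee
where $\alpha_l=4^{-l}\binom{2l}{l}$. Thus $f_0=\sin\theta$ gives standard LQC, and $f_\infty=\arcsin(\sin\theta)$ is a triangle wave. The effective theory bounces at the density
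\be
\rsup=3\Fn^2\rPl,\qquad \Fn:=f_n(\pi/2)\in[1,\pi/2],\qquad \rPl:=(8\pi G\gamma^2\lambda^2)^{-1}.
\ee

In the quantum theory the volume is $V=2\pi\gamma G\hbar|\nu|$. As in \cite{CL}, physical states are the positive frequency solutions, even in $\nu\in4\lambda\mathbb Z\setminus\{0\}$, of
\be\label{difference}
\partial_\phi^2\tilde\Psi=-\frac{3\pi G}{\lambda^2}\,|\hat\nu|\,\hat f_n\,|\hat\nu|\,\hat f_n\tilde\Psi,
\qquad
\|\tilde\Psi\|^2=\frac{\lambda}{\pi}\sum_\nu\frac{|\tilde\Psi(\nu)|^2}{|\nu|}<\infty ,
\ee
where $\widehat{e^{\pm i\theta}}$ shifts $\nu$ by $2\lambda$. For finite $n$ this is a difference equation of order $4n+2$.

There are two reasons why the calculation of \cite{CL} cannot simply be extended. First, it reduces \eqref{difference} to a free wave equation by replacing $|\hat\nu|$ with $\hat\nu$. This is exact for $n=0$. For $n\ge1$, $\hat f_n$ connects $\nu=4\lambda$ to $\nu=-2\lambda$, and the replacement changes the operator even on symmetric states. Second, it describes the bounce by $\langle\hat V\rangle$. Kami\'nski has since proved that, already for $n=0$, this quantity is finite at no more than one instant for any nonzero state \cite{Kam}. We therefore keep the absolute values, and we describe the bounce by the wave function and the probability distribution of the volume.

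\section{The all-order Hamiltonian as a sum over spins}\label{sec:spin}

We first put the Hamiltonian of spin $j$ in closed form and then expand $f_\infty^2$ in the resulting functions.

\subsection{The Hamiltonian in the spin $j$ representation}

The spin $j$ Hamiltonian of \cite{CL} is obtained by replacing $f_n^2$ in \eqref{constraint} with
\be
K_j(\theta)=-\frac{3}{8j(j+1)(2j+1)}\Tr_j\big[(h_1-h_1^{-1})(h_2-h_2^{-1})\tau_3\big],
\ee
where $h_a=e^{2\theta\tau_a}$ and $\tau_a=-i\sigma_a/2$. We evaluate the trace by differentiating the character, as Ben Achour, Brahma and Geiller do \cite{BBG}. The character is $\Tr_jh=U_{2j}(\frac12\Tr_{1/2}h)$, with $U_{2j}$ the Chebyshev polynomial of the second kind. For $h=h_1^{\epsilon}h_2^{\epsilon'}$ with $\epsilon,\epsilon'=\pm1$, one has $\frac12\Tr_{1/2}h=\cos^2\theta$ and $\Tr_{1/2}(h\tau_3)=-\epsilon\epsilon'\sin^2\theta$. Hence
\be\label{Kj}
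K_j=\frac{3(1-y)\,U_{2j}'(y)}{4j(j+1)(2j+1)},\qquad y=\cos^2\theta .
\ee
Put $y=\cos s$ and $d=2j+1$. From $U_{2j}=\sin(ds)/\sin s$ we get
\be\label{Uprime}
\sin^2 s\;U'_{2j}=U_{2j}\cos s-d\cos(ds).
\ee
The right side is at most $2d$ in modulus, and $1-y\le\sin^2s$. Therefore $|K_j|\le3/[2j(j+1)]$.

\subsection{A convergent linear superposition}

We have $f_\infty^2=(1-y)Q(y)$ with $Q(y)=(\arccos\sqrt y)^2/(1-y)$. The polynomials $U'_{2j}$, $j\ge\frac12$, are complete and orthogonal on $[-1,1]$ for the weight $(1-y^2)^{3/2}$, with squared norms $2\pi j(j+1)$. Expanding the even function $Q(|y|)$ in them gives
\be\label{spinsum}
f_\infty^2=\sum_{j=\frac12,\frac32,\dots}c_jK_j,\qquad
c_j=\frac{4(2j+1)}{3\pi}\int_0^1Q(y)\,U'_{2j}(y)\,(1-y^2)^{3/2}\,\mathrm dy ,
\ee
so far with convergence in the mean.

To show uniform convergence, insert \eqref{Uprime} and integrate its last term by parts. The boundary terms vanish because $d$ is even, and we find
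\be
c_j=\frac{4d}{3\pi}\int_0^{\pi/2}\frac{\partial_s[Q(\cos s)\sin^3s]}{\sin s}\,\sin(ds)\,\mathrm ds .
\ee
The function $Q$ is analytic on $(0,1]$ and analytic in $\sqrt y$ near $0$. The fraction is thus a multiple of $(\pi/2-s)^{-1/2}$ plus a function of bounded variation, and the integral is $O(d^{-1/2})$. It follows that $c_j=O(j^{1/2})$ and $\sup_\theta|c_jK_j|=O(j^{-3/2})$.

Thus \eqref{spinsum} converges absolutely in operator norm, and cutting it off at spin $J$ leaves an error $O(J^{-1/2})$. After the common factor $p^2/\bar\mu^2$ is restored, this is the superposition proposed in \cite{CL}.

\medskip\noindent\textbf{Remark:}
The weights are not unique, since $Q$ can be extended to $y<0$ in other ways. We do not claim that they are positive or summable. Matching powers of $\sin\theta$, as in \cite{CL}, amounts to extending $Q$ by its Taylor polynomials at $y=1$. These diverge for $y<0$, which explains the difficulty met there.

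\section{Quantum dynamics at arbitrary order}\label{sec:quantum}

We set up the Hilbert space in Sec.~\ref{sec:hilbert} and find an exact representation on the real line in Sec.~\ref{sec:x}. The density is bounded in Sec.~\ref{sec:density}. Bound states are excluded in Sec.~\ref{sec:spectrum}, the bounce is proved in Sec.~\ref{sec:bounce}, and semiclassical states are treated in Sec.~\ref{sec:semi}. The order $n\le\infty$ is arbitrary throughout, and we write $f=f_n$.

\subsection{The evolution operator and the physical Hilbert space}\label{sec:hilbert}

Set $\nu=2\lambda m$ and $\psi_m=(\pi m)^{-1/2}\tilde\Psi(2\lambda m)$. The norm in \eqref{difference} becomes the $L^2(0,\pi)$ norm of
\be
\psi(\theta)=\sqrt{2/\pi}\sum_{m=2,4,\dots}\psi_m\cos m\theta .
\ee
These functions form the space $\hil$, which we view inside $L^2$ of the circle with measure $\mathrm d\theta/2$. The finite sums form a dense subspace $\mathcal D$. With $D=-i\partial_\theta$ and $N=|D|$, the volume is $\hat V=V_0N$, where $V_0=4\pi\gamma G\hbar\lambda$. One lattice step is $2V_0$.

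In the time $t=\sqrt{12\pi G}\,\phi$, the evolution is
\be\label{H}
\psi(t)=e^{it\sqrt H}\psi,\qquad H=N^{1/2}fNfN^{1/2},\qquad \hat p_\phi^2=12\pi G\hbar^2H=6\rPl V_0^2H .
\ee
Precisely, $H$ is the self-adjoint operator of the closure of the form
\be
q(\psi)=\|A\psi\|^2,\qquad A:=N^{1/2}fN^{1/2},\qquad\psi\in\mathcal D .
\ee
We will see that for finite $n$ it is the only self-adjoint extension of the difference operator.

We need two properties of $f$. Since $2l\alpha_l=(2l-1)\alpha_{l-1}$, its second derivative telescopes:
\be\label{concave}
f_n''=-(2n+1)\alpha_n\sin^{2n+1}\theta .
\ee
So $f$ is concave on $[0,\pi]$ and $|f'|\le1$, which is also true for $n=\infty$. Next, $f_n$ is a series in $\cos(\theta-\pi/2)$ with positive coefficients. In the basis $e^{im(\theta-\pi/2)}$, the Fourier coefficients of $f_n$ and $f_n^2$ are therefore nonnegative and increase with $n$ to those of $f_\infty$ and $f_\infty^2$. Thus
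\be\label{fourier}
0\le[f]_m\le\frac{2}{\pi m^2},\qquad 0\le[f^2]_m\le\frac{2}{m^2}\qquad(m\ne0).
\ee
For $n=\infty$ the upper bounds are attained, at odd and at even $m$ respectively.

\subsection{The exact $x$ representation}\label{sec:x}

At every order we use the variable $x=\ln\tan(\theta/2)$ of \cite{ACS}, for which $\sin\theta=\sech x$ and $\mathrm d\theta=\sin\theta\,\mathrm dx$. The operator $N$ sends a function on the unit circle to the normal derivative of its harmonic extension to the disc. The conformal map
\be\label{zeta}
\zeta=\ln\frac{1-z}{1+z}
\ee
takes the disc to the strip $|\mathrm{Im}\,\zeta|<\pi/2$ and takes $e^{\pm i\theta}$ to $x\mp i\pi/2$. In the strip, the extensions of functions even or odd in $\theta$ are superpositions of $e^{i\xi x}\cosh(\xi\,\mathrm{Im}\,\zeta)$ or of $e^{i\xi x}\sinh(\xi\,\mathrm{Im}\,\zeta)$. Hence $\sin\theta\,N$ acts on even and odd functions as
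\be
\Le=\xi\tanh\frac{\pi\xi}{2},\qquad\Lo=\xi\coth\frac{\pi\xi}{2},\qquad\xi=-i\partial_x ,
\ee
respectively. In particular $\langle u,Nu\rangle=\int\bar u\,\Lambda_{\mathrm{e},\mathrm{o}}u\,\mathrm dx$, which expresses the conformal invariance of the Dirichlet integral.

For $\psi\in\mathcal D$, put $\chi=N^{-1/2}\psi$ and define
\be
\varphi(x)=\Le^{1/2}\big(\chi-\chi|_{\theta=0}\big).
\ee
Then $\int|\varphi|^2\mathrm dx=\langle\chi,N\chi\rangle=\|\psi\|^2$. The functions $\chi-\chi|_{\theta=0}$ are exactly the polynomials in $\sech^2x$ without constant term. Their Fourier transforms are $\xi/\sinh(\pi\xi/2)$ times arbitrary even polynomials. Polynomials are dense in $L^2$ of any exponentially decaying weight, so the functions $\varphi$ are dense in each Sobolev space $W^s$ of even functions on $\mathbb R$. Thus $\psi\mapsto\varphi$ extends to a unitary map from $\hil$ onto $W^0$.

Since $N^{1/2}\psi=N\chi=\Le^{1/2}\varphi/\sin\theta$, and $fN^{1/2}\psi$ is odd in $\theta$, we obtain
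\be\label{strip}
q=\big\|\Lo^{1/2}g\Le^{1/2}\varphi\big\|^2,\qquad
g(x):=\frac{f}{\sin\theta}=\sum_{l=0}^n\frac{\alpha_l}{2l+1}\sech^{2l}x .
\ee
All dependence on the order now lies in the even function $g\ge1$. It is smooth on $[0,\infty)$, where $g-1$ and all its derivatives are $O(e^{-2x})$. For $n=\infty$ this follows from $g=2\cosh x\,\arctan e^{-|x|}$, which has a kink at $x=0$. For $n=0$ we have $g=1$, and the operator is $H_0=\Le\Lo=-\partial_x^2$.

Both $g$ and $1/g$ are bounded and Lipschitz, so they act boundedly on $W^s$ for $|s|\le1$. Hence $q$ is bounded above and below by positive multiples of $\|\varphi'\|^2$. Its closure has domain $W^1$, and $H$ has no kernel.

Now let $\varphi$ be in the domain of $H$. Then $\eta=g\Lo g\Le^{1/2}\varphi$ lies in $W^{-1/2}$ and $\Le^{1/2}\eta=H\varphi$ lies in $W^0$, so $\eta\in W^{1/2}$. Inverting $g$, $\Lo$ and $g$ in turn gives
\be\label{regularity}
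\Lo g\Le^{1/2}\varphi\in W^{1/2},\qquad\Le^{1/2}\varphi\in W^1 .
\ee
For finite $n$, $g$ is smooth and the same steps give $\varphi\in W^2$. The domain is then $W^2$, in which $\mathcal D$ is dense, so $H$ is essentially self-adjoint on $\mathcal D$.

\subsection{Singularity resolution and the bound on matter density}\label{sec:density}

We use the density operator of \cite{CL},
\be
\hat\rho=\tfrac12\hat V^{-1}\hat p_\phi^2\hat V^{-1}=3\rPl R,\qquad R=N^{-1/2}fNfN^{-1/2},
\ee
and prove the following.

\medskip\noindent\textbf{(A)} \emph{At every order, as quadratic forms on $\hil$,}
\begin{align}
\pm\big(\hat\rho-3\rPl f^2\big)&\le12\rPl V_0\hat V^{-1},\label{A1}\\
\hat p_\phi^2&\le2\rsup\,(\hat V+2V_0)^2 .\label{A2}
\end{align}
\emph{In particular $\hat\rho\le\rsup+6\rPl$. The essential spectrum of $\hat\rho$ is $[0,\rsup]$. The number of eigenvalues above $\rsup$ is infinite for $n=\infty$ and tends to infinity as $n\to\infty$.}
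\medskip

For a function $u(\theta)$, let $\mathcal C[u]=\frac12(uN+Nu)-N^{1/2}uN^{1/2}$. Its matrix elements are
\be\label{Cmatrix}
\mathcal C[u]_{mm'}=\tfrac12[u]_{m-m'}\big(\sqrt{|m|}-\sqrt{|m'|}\big)^2 .
\ee
The standard double commutator identity gives
\be\label{Rsplit}
R=f^2+N^{-1/2}\big(\mathcal C[f^2]+\mathcal K\big)N^{-1/2},\qquad\mathcal K=-\tfrac12[f,[f,N]].
\ee

By \eqref{fourier}, the matrix elements of $\mathcal C[f^2]$ are at most $(\sqrt{|m|}+\sqrt{|m'|})^{-2}$. Moreover,
\be\label{schur}
\sum_{m'\in2\mathbb Z\setminus\{0\}}\frac{|m'|^{-1/2}}{(\sqrt{|m|}+\sqrt{|m'|})^2}
\le\int_0^\infty\frac{y^{-1/2}\,\mathrm dy}{(\sqrt{|m|}+\sqrt y)^2}=2|m|^{-1/2}.
\ee
By the Schur test, the form of $\mathcal C[f^2]$ on $\hil$ has norm at most $2$.

The off-diagonal kernel of $N$, with respect to $\mathrm d\theta'$ on the circle, is $-[4\pi\sin^2\frac{\theta-\theta'}2]^{-1}$. Hence $\mathcal K$ has the kernel $(f(\theta)-f(\theta'))^2/[8\pi\sin^2\frac{\theta-\theta'}2]$. Since $|f'|\le1$, this kernel is bounded, $\mathcal K$ is compact, and
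\be
\|\mathcal K\|\le\int_{-\pi}^{\pi}\frac{s^2\,\mathrm ds}{8\pi\sin^2(s/2)}=2\ln2<2 .
\ee
Thus $\pm(R-f^2)\le4N^{-1}$, which is \eqref{A1}. It implies $H\le\Fn^2N^2+4N\le\Fn^2(N+2)^2$, which is \eqref{A2}. Since $N^{-1/2}$ is compact on $\hil$, Weyl's theorem shows that the essential spectrum of $R$ is the range $[0,\Fn^2]$ of $f^2$.

It remains to find the eigenvalues above $\Fn^2$. Let $n=\infty$. For real $w\in C_c^\infty(\mathbb R)$, consider the trial state
\be
\psi=\pi^{-1/2}\sum_{m\in2\mathbb Z}\omega_m\,e^{im(\theta-\pi/2)},\qquad\omega_m=w(\ln|\epsilon m|),\quad\omega_0=0 .
\ee
As $\epsilon\to0$, $N^{-1/2}\psi$ stays bounded and tends weakly to zero, so the compact term $\mathcal K$ drops out. Using $[f^2]_m=2/m^2$ and $\mathfrak F_\infty^2=\sum_m[f^2]_m$, we find from \eqref{Rsplit}
\be
\langle\psi,(R-\mathfrak F_\infty^2)\psi\rangle
=\sum_{m\ne m'}\frac{1}{(m-m')^2}\bigg[\frac{(\sqrt{|m|}-\sqrt{|m'|})^2}{\sqrt{|mm'|}}\,\omega_m\omega_{m'}-(\omega_m-\omega_{m'})^2\bigg]+o(1),
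\ee
where the first term in the bracket is absent if $mm'=0$. This is a Riemann sum. With $\Delta=r-r'$, its limit is
\be
\frac12\iint\frac{\cosh\Delta}{\sinh^2\Delta}\Big[4\sinh^2\frac\Delta4\;w(r)w(r')-\big(w(r)-w(r')\big)^2\Big]\mathrm dr\,\mathrm dr' .
\ee

Now replace $w(r)$ by $w(r/L)$. The first term has a positive integrable kernel, so it equals $L(C\|w\|^2+o(1))$ with $C>0$. The second term is $O(1/L)$. Given any finite-dimensional space of functions $w$, we can therefore take $L$ large and then $\epsilon$ small so that $R-\mathfrak F_\infty^2$ is positive definite on the corresponding states. The min-max principle then yields infinitely many eigenvalues above $\mathfrak F_\infty^2$.

Finally, by \eqref{fourier}, $\langle\psi,R\psi\rangle$ at order $n$ converges to its value at $n=\infty$ for each $\psi\in\mathcal D$. As $\Fn\le\mathfrak F_\infty$, each trial space also works for all large finite $n$. This proves (A).

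Since the inverse reverses operator inequalities, \eqref{A2} gives
\be
\big\langle(\hat V+2V_0)^{-2}\big\rangle_t\le2\rsup\,\langle\hat p_\phi^{-2}\rangle ,
\ee
and the right side is a constant of motion.

\medskip\noindent\textbf{Remark:}
For second order equations, the essential spectrum of the density was found by Kami\'nski, Lewandowski and Paw{\l}owski \cite{KLP}, who noted that eigenvalues above it might exist. Here they do exist. The inequality $\langle\hat\rho\rangle\le\rsup$ of \cite{CL} therefore does not hold for all states and orders in the theory \eqref{difference}. By \eqref{A1}, the excess is negligible for a macroscopic universe.

\subsection{Absence of bound states}\label{sec:spectrum}

A bounded density does not imply a bounce, because an eigenstate of $H$ would keep the same volume distribution forever. An equation of high order can have decaying solutions, so eigenvalues embedded in the continuum must be ruled out. We now do so.

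\medskip\noindent\textbf{(B)} \emph{At every order, the spectrum of $H$ is purely absolutely continuous.}
\medskip

We use Mourre's theorem \cite{Mourre} in the following form \cite[Chap.~7]{ABG}. Let $H\ge0$ be self-adjoint, and let $\mathcal U_\tau$ be a strongly continuous unitary group. Suppose that $\mathcal U_\tau^{-1}(H+1)^{-1}\mathcal U_\tau$ is twice continuously differentiable in norm, with derivative $-(H+1)^{-1}\dot H(H+1)^{-1}$ at $\tau=0$. If the form $\dot H$ has a positive lower bound on the spectral subspace of an open bounded interval, then the spectrum in that interval is purely absolutely continuous.

We take the dilations $(\mathcal U_\tau\varphi)(x)=e^{\tau/2}\varphi(e^\tau x)$. Identities of a similar kind are used to exclude trapped water waves \cite{KMV}. By \eqref{strip},
\be
q(\mathcal U_\tau\varphi)=\big\|\Lo(e^\tau\xi)^{1/2}\,g(e^{-\tau}x)\,\Le(e^\tau\xi)^{1/2}\varphi\big\|^2 .
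\ee
For all $i\ge1$, the symbols $(\xi\partial_\xi)^i\ln\Lambda_{\mathrm e,\mathrm o}$ are bounded and the functions $(x\partial_x)^ig$ are bounded and Lipschitz. This includes $n=\infty$, because dilations do not move the kink. So $\mathcal U_\tau^{-1}(H+1)\mathcal U_\tau$ is a smooth family of isomorphisms $W^1\to W^{-1}$, and the differentiability hypothesis holds.

Put $u=g\Le^{1/2}\varphi$ and $M(x)=-xg'/g$. Differentiating at $\tau=0$ gives
\begin{align}
\langle\varphi,\dot H\varphi\rangle&=\re\Big\langle H\varphi,\Big(1+\frac{\pi\xi}{\sinh\pi\xi}\Big)\varphi\Big\rangle+B(u),\label{virial}\\
B(u)&:=\langle u,\xi\Lo'(\xi)u\rangle+2\re\langle Mu,\Lo u\rangle .
\end{align}
The main point is that $B\ge0$. We prove this in two steps.

\emph{Step 1: bounds on $M$.} We claim that, for $x>0$ and at every order,
\be\label{Mbounds}
M\ge0,\qquad-\frac12\le M'\le\frac4\pi .
\ee
Let $\kappa=-g'/g$, so that $M=x\kappa$. By \eqref{strip}, $\kappa=2\bar l\tanh x\ge0$, where $\bar l$ is the mean of $l\in\{0,\dots,n\}$ with weights $\alpha_l\sech^{2l}x/(2l+1)$.

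This mean is nonincreasing in $x$, since its derivative is $-2\tanh x$ times the variance. Hence $\kappa/x$ is nonincreasing, and $M'=\kappa+x\kappa'\le2\kappa$. The mean increases with $n$, so $\kappa$ is at most its value for $n=\infty$. With $\sigma=\pi-\theta\in(0,\pi/2)$, that value is
\be
\frac{\sin\sigma}{\sigma}-\cos\sigma=\frac1\sigma\int_0^\sigma s\sin s\,\mathrm ds\le\frac2\pi ,
\ee
because the average of an increasing function is largest at $\sigma=\pi/2$. Thus $M'\le4/\pi$.

For the lower bound, $g=f\cosh x$ gives $\kappa+\tanh x=-f'(\theta)/g$. By concavity, $-f'(\theta)$ is nonnegative and nondecreasing for $x>0$, while $g$ is nonincreasing. So $\kappa'\ge-\sech^2x$, and $M'\ge-x\sech^2x\ge-x/(1+x^2)\ge-1/2$.

\emph{Step 2: positivity of $B$.} Write $\Lo=2/\pi+\mathcal L$. Direct calculation gives
\be
\xi\Lo'-\mathcal L=\frac2\pi\Big[1-\frac{(\pi\xi/2)^2}{\sinh^2(\pi\xi/2)}\Big]\ge0,\qquad
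\mathcal L(\xi)=\int_{\mathbb R}J(s)(1-\cos\xi s)\,\mathrm ds ,
\ee
where $J(s)=1/(\pi\sinh^2s)$. With $u_x=u(x)$, $M_x=M(x)$ and $\delta=u_x-u_y$, it follows that
\be
B(u)\ge\frac4\pi\int M|u|^2\mathrm dx+\frac12\iint J(x-y)\Big\{|\delta|^2+2\re\bar\delta\,(M_xu_x-M_yu_y)\Big\}\mathrm dx\,\mathrm dy .
\ee
The expression in braces is symmetric in $x$ and $y$. Where $M_x\ge M_y$, we write it as
\be
(1+2M_y)|\delta|^2+2(M_x-M_y)\re\bar\delta u_x\ge-(M_x-M_y)^2|u_x|^2 .
\ee
Denoting the positive part by $(\cdot)_+$, we obtain
\be\label{Blower}
B(u)\ge\int|u_x|^2\Big[\frac4\pi M_x-\int J(x-y)\,(M_x-M_y)_+^2\,\mathrm dy\Big]\mathrm dx .
\ee

Since $M$ is even, it suffices to bound the bracket for $x>0$. By \eqref{Mbounds} and $M(0)=0$,
\be
(M_x-M_y)_+\le\min(M_x,\ell|x-y|),
\ee
with $\ell=4/\pi$ for $y<x$ and $\ell=1/2$ for $y>x$. Now $J(s)\le1/(\pi s^2)$ and $\int_0^\infty\min(M,\ell s)^2s^{-2}\mathrm ds=2\ell M$. The inner integral in \eqref{Blower} is therefore at most
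\be\label{margin}
\frac2\pi\Big(\frac4\pi+\frac12\Big)M_x\le\frac4\pi M_x ,
\ee
and so $B\ge0$.

To finish, let $E>0$ and let $\varphi$ have spectral support in $(3E/4,5E/4)$. The multiplier in \eqref{virial} lies between $1$ and $2$, so
\be
\langle\varphi,\dot H\varphi\rangle\ge E\|\varphi\|^2-2\|(H-E)\varphi\|\,\|\varphi\|\ge\tfrac12E\|\varphi\|^2 .
\ee
Mourre's theorem thus applies around every $E>0$. As $H$ has no kernel, (B) follows.

\subsection{Quantum bounce for arbitrary states}\label{sec:bounce}

In the variable $y=\ln(V/V_0)$, the WDW equation is $\partial_t^2\Phi=\partial_y^2\Phi$ on $L^2(\mathbb R,\mathrm dy)$. Its expanding and contracting positive frequency solutions are $\Phi_+(t-y)$ and $\Phi_-(t+y)$, where
\be
\Phi_\pm(s)=\frac1{\sqrt{2\pi}}\int_0^\infty a_\pm(k)\,e^{iks}\,\mathrm dk .
\ee
To compare the two theories, we embed $\hil$ isometrically in $L^2(\mathbb R,\mathrm dy)$. Let $I\psi$ equal $\psi_m/\sqrt{\ln(1+2/m)}$ on $[\ln m,\ln(m+2))$, and let it vanish for $y<\ln2$.

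\medskip\noindent\textbf{(C)} \emph{At every order there are unitary maps $\psi\mapsto a_\pm$ from $\hil$ onto $L^2(0,\infty)$ such that, for every $\psi\in\hil$,}
\be\label{C}
\lim_{t\to\pm\infty}\big\|I\psi(t)-\Phi_\pm(t\mp y)\big\|=0 .
\ee
\emph{Both maps turn $\sqrt H$ into multiplication by $k$, and $a_+(k)=S_n(k)\,a_-(k)$ with $|S_n(k)|=1$.}
\medskip

We first reduce the claim to $n=0$ by a trace class argument. Such arguments were applied to second order LQC in \cite{KL}. Let $Y=(H+1)^{-1}$, $Y_0=(H_0+1)^{-1}$ and $v=g-1$. Since $g\Lo g-\Lo=v\Lo+g\Lo v$, the resolvent identity reads
\be\label{resolvent}
Y_0-Y=(\Le^{1/2}Y)^*\,v\,(\Lo\Le^{1/2}Y_0)+(\Lo g\Le^{1/2}Y)^*\,v\,(\Le^{1/2}Y_0).
\ee
By \eqref{regularity}, in each term one operator in parentheses maps $W^0$ boundedly into $W^1$ and the other maps it into $W^{1/2}$. So \eqref{resolvent} is trace class if, with $\langle\xi\rangle=(1+\xi^2)^{1/2}$, the operator
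\be\label{product}
\langle\xi\rangle^{-1}v\,\langle\xi\rangle^{-1/2}
=\big(\langle\xi\rangle^{-1}\sech x\big)\big(v\cosh^2x\big)\big(\sech x\,\langle\xi\rangle^{-1/2}\big)
\ee
is trace class.

A product $F_1(x)F_2(\xi)$ belongs to the Schatten class of index $p\in[2,\infty)$ if both functions are in $L^p$. It belongs to the class of index $p\in[1,2]$ if their $L^2$ norms over the unit intervals form $\ell^p$ sequences \cite[Theorems 4.1 and 4.5]{Simon}. The outer factors in \eqref{product} thus have indices $3/2$ and $3$, and the middle factor is bounded. By H\"older's inequality the product is trace class.

The Kato-Rosenblum theorem states that a trace class difference gives complete wave operators. By the invariance principle, the same holds after both operators are composed with a smooth function of nonvanishing derivative \cite[Theorems XI.8 and XI.11]{RS}. We apply this to $Y$ and $Y_0$ with the function $(1/s-1)^{1/2}$ on $(0,1)$; neither endpoint is an eigenvalue. Hence the strong limits
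\be
\Omega_\pm=\lim_{t\to\pm\infty}e^{-it\sqrt H}e^{it\sqrt{H_0}}
\ee
exist, intertwine $H_0$ and $H$, and map onto the absolutely continuous subspace of $H$. By (B), they are unitary. So every $\psi(t)$ approaches $e^{it\sqrt{H_0}}\Omega_\pm^{-1}\psi$ in norm as $t\to\pm\infty$.

It remains to treat $n=0$. Here the eigenfunctions and their asymptotics are known \cite{KP,ACH,Craig}, and we derive the form that we need. Write $\varphi=\pi^{-1/2}\int_0^\infty a(k)\cos kx\,\mathrm dk$, so that $\|a\|=\|\psi\|$. All the maps involved are isometric, so we may assume $a\in C_c^\infty(0,\infty)$. The even harmonic extension of $\cos kx$ is $\re\cos k\zeta/\cosh(\pi k/2)$. Expanding it in $z$ by \eqref{zeta} gives the cosine coefficients of $\chi=\Le^{-1/2}\varphi$, and hence
\be
\psi_m(t)=\int_0^\infty a(k)e^{ikt}e_k(m)\,\mathrm dk,\qquad
e_k(m)=\sqrt{\frac{m}{k\sinh\pi k}}\;[z^m]\Big(\frac{1+z}{1-z}\Big)^{ik},
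\ee
where $[z^m]$ denotes the Taylor coefficient and $m$ is even.

By Darboux's method, the singularities at $z=\pm1$ give this coefficient as $2m^{-1}\re[(2m)^{ik}/\Gamma(ik)]+O(m^{-2})$, locally uniformly in $k>0$. Use $|\Gamma(ik)|^2=\pi/(k\sinh\pi k)$, and set $a_\pm=e^{\pm i\beta}a$ with $\beta=\arg\Gamma(ik)-k\ln2$. Then
\be
\psi_m(t)=\sqrt{2/m}\,\big[\Phi_+(t-\ln m)+\Phi_-(t+\ln m)\big]+r_m(t),\qquad|r_m(t)|\le Cm^{-3/2}.
\ee
Each $r_m(t)$ tends to zero as $|t|\to\infty$ by the Riemann-Lebesgue lemma, so $r(t)\to0$ in $\ell^2$.

The functions $\Phi_\pm$ are Schwartz functions. As $t\to\pm\infty$, the term with $\Phi_\mp$ therefore tends to zero in $\ell^2$. The embedding $I$ sends the other term to the step function with values $(1+O(1/m))\Phi_\pm(t\mp\ln m)$. The steps near $y=|t|$ shrink to zero width, so dominated convergence in the variable $y-|t|$ gives \eqref{C}.

Finally, at any order, the unitary map $a_-\mapsto a_+$ commutes with multiplication by $k$. It is therefore multiplication by a phase. This proves (C).

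In summary, every state comes in from infinite volume as a contracting WDW universe and returns to infinite volume as an expanding one. The distribution of $\ln(V/V_0)-\sqrt{12\pi G}\,|\phi|$ converges to $|\Phi_\pm(\mp y)|^2\mathrm dy$ as $\phi\to\pm\infty$. Each contracting WDW state is the past of exactly one physical state.

\medskip\noindent\textbf{Remark:}
This answers the question about spurious solutions raised in \cite{CL}. At large volume, the eigenvalue equation of order $4n+2$ has $4n+2$ independent solutions. By (B) and (C), however, the spectrum of $H$ is $[0,\infty)$ with multiplicity one and no eigenvalues. The extra solutions add no physical states.

\medskip\noindent\textbf{Remark:}
The proofs of (B) and (C) apply to any polymerization $f=g\sin\theta$ with $g$ positive, even, and with the smoothness and decay stated below \eqref{strip}, provided that $M\ge0$ and $\sup M'-\inf M'\le2$ on $x>0$. The last condition is what \eqref{margin} requires.

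\subsection{Semiclassical states and the bouncing trajectory}\label{sec:semi}

We now follow states of large $p_\phi$ through the bounce itself. Let $X(\theta)=\int_{\pi/2}^\theta\mathrm d\theta'/f(\theta')$, which is the variable used in \cite{CL} up to a constant factor. Let $\vartheta:\mathbb R\to(0,\pi)$ be its inverse. For a normalized profile $F\in C_c^\infty(\mathbb R)$ and $k>0$, put
\be
u_t=f^{-1/2}F(X+t)\,e^{ik(X+t)}\quad\text{on }(0,\pi),
\ee
with $u_t=0$ on the rest of the circle. Let $w_t(\theta)=u_t(\theta)+u_t(\pi-\theta)$. We take the initial state $\psi=\sqrt2\,\Pi w_0$, where $\Pi$ projects onto $\hil$. Its norm tends to $1$ as $k\to\infty$.

\medskip\noindent\textbf{(D)} \emph{At every order and at each fixed $t$, the distribution of $V/(kV_0)$ in $\psi(t)$ converges as $k\to\infty$ to that of $1/f(\vartheta(Z-t))$, where $Z$ has probability density $|F|^2$. Moreover,}
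\be\label{D}
\langle\hat\rho\rangle_t\to3\rPl\int|F(Z)|^2f(\vartheta(Z-t))^2\,\mathrm dZ .
\ee

Consider any $u=b(\theta)e^{ikX}$ with $b$ continuous, piecewise smooth and compactly supported in $(0,\pi)$. For $m\ge0$, the phase $kX+m\theta$ has derivative $k/f+m$. Two integrations by parts show that the Fourier coefficient of $u$ at $-m$ is $O((k+m)^{-2})$. Hence
\be\label{negative}
\|(N-D)u\|\to0,\qquad\|(N/k-1/f)u\|\to0 .
\ee

We also have $\mathcal C[f]u\to0$. Indeed, $\mathcal C[f]$ is bounded, by \eqref{fourier}, \eqref{Cmatrix} and a Schur test as in \eqref{schur}. For smooth $f$ it is Hilbert-Schmidt, and $u$ tends weakly to zero. For $n=\infty$, take a smooth cutoff $\eta$ that vanishes near the kinks $\theta=\pm\pi/2$. Write $f$ as a smooth function plus a Lipschitz function $\tilde f$ whose support is disjoint from that of $\eta$. Then $\mathcal C[\tilde f]\eta=\frac12\tilde fN\eta-N^{1/2}\tilde fN^{1/2}\eta$ is compact, because $N$ and $N^{1/2}$ have smooth kernels off the diagonal. The remainder $\|(1-\eta)u\|$ is independent of $k$ and can be made arbitrarily small.

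Let $P=\frac12(fD+Df)$. One checks that $-i\partial_tu_t=Pu_t$ and
\be
A-P=\tfrac12f(N-D)+\tfrac12(N-D)f-\mathcal C[f].
\ee
Since $A$ commutes with the reflection $\theta\to\pi-\theta$, it follows that $\|(A+i\partial_t)w_t\|\to0$, boundedly on compact time intervals.

The functions invariant under this reflection are spanned by the constants, $\hil$, and the space $\hil'$ of sine series with odd $m$. Let $T$ be the closure of $A:\mathcal D\to\hil'$. The operator $\mathcal A=\big(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\big)$ on $\hil\oplus\hil'$, extended by zero on the constants, is self-adjoint. It agrees with $A$ on Lipschitz functions, and $|\mathcal A|$ commutes with $\Pi$ and equals $\sqrt H$ on $\hil$.

Duhamel's formula gives $e^{it\mathcal A}w_0=w_t+o(1)$. Since $\|(\mathcal A-k)w_0\|=O(1)$, the negative spectral part of $w_0$ has norm $O(1/k)$. We may thus replace $\mathcal A$ by $|\mathcal A|$, and we obtain
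\be
\psi(t)=\sqrt2\,\Pi w_t+o(1).
\ee

For nonreal $z$, applying \eqref{negative} to $(1/f-z)^{-1}u_t$ gives $(N/k-z)^{-1}u_t=(1/f-z)^{-1}u_t+o(1)$. The operator $N$ commutes with the reflections, and the cross terms between $u_t$ and its mirror image vanish by the Riemann-Lebesgue lemma. Therefore
\be
\big\langle(N/k-z)^{-1}\big\rangle_t\to\int\frac{|F(Z)|^2\,\mathrm dZ}{1/f(\vartheta(Z-t))-z},
\ee
which is convergence in distribution. Likewise $\langle f^2\rangle_t$ tends to the integral in \eqref{D}, and $\langle N^{-1}\rangle_t\to0$. Equation \eqref{D} now follows from \eqref{A1}, and (D) is proved.

The limiting state is thus an ensemble of effective trajectories, each bouncing at $t=Z$ with density $\rsup$. For narrow $F$, the maximum of \eqref{D} is arbitrarily close to $\rsup$. Furthermore, \eqref{concave} gives
\be
\frac{\mathrm d^2}{\mathrm dX^2}\frac1f=\frac{f'^2-ff''}{f}>0
\ee
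for finite $n$, while $1/f_\infty=(2/\pi)e^{|X|}$. The mean of the limiting volume distribution is therefore strictly convex in $t$ and diverges as $t\to\pm\infty$. It has exactly one minimum, for every order and every profile.

\section{Summary and discussion}\label{sec:summary}

We have analyzed the difference equation of \cite{CL} with its absolute values and its physical norm intact. A conformal map reduces the whole hierarchy to the operators $\Le^{1/2}g\Lo g\Le^{1/2}$ on the line. For these, a single commutator estimate holds at all orders and all positive energies.

The bounce between WDW solutions, previously obtained in this hierarchy for $n=0$ and for localized states at $n=\infty$, now holds for all orders and all states. There are no bound states and no spurious physical states. The density is bounded uniformly in $n$. The critical density $\rsup$ is the top of its essential spectrum and the bounce density in the semiclassical limit. It is not an absolute bound at high orders, where \eqref{A1} and \eqref{A2} take its place. Separately, the all-order Hamiltonian is a convergent sum over spins.

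Some questions remain open. Like \cite{CL}, we have treated only the lattice $\nu\in4\lambda\mathbb Z$, with one factor ordering and without inverse volume corrections. We have not computed the phase $S_n(k)$ for $n\ge1$, and (D) is not shown to be uniform in time. A bound on $S_n'$ would extend the cosmic recall inequalities of \cite{KP} to all orders. We have also not determined the best constant in \eqref{A1}, or the lowest order at which the density can exceed $\rsup$.

\end{document}
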